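\documentstyle[preprint,tighten,aps]{revtex}
\begin{document}

\title{A universal size distribution for vesicles grown from planar membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field model of Somoza, Marini Bettolo Marconi and Tarazona, in which planar membranes ripen in a supersaturated solution and close into vesicles at a fixed radius. Their numerical solutions indicated that the initial conditions are never forgotten. We determine which final distributions can occur at a given closure radius, and we prove that the memory is lost when this radius becomes large. For all seed distributions with a Gumbel-type tail, including the Gaussian, exponential and log-normal ones, the scaled final distribution of vesicles tends to one and the same function. The main step is a proof that the membranes approach the smooth self-similar profile, however far from it they start. The same method proves the convergence predicted by Lifshitz and Slyozov for droplets with such initial data.
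\end{abstract}

\section{Introduction}

An open bilayer pays an edge energy proportional to its perimeter, while a closed one pays a bending energy that does not depend on its size. Small amphiphilic aggregates are therefore flat, and they close once they have grown beyond a certain radius. Closed vesicles do not compete for material through their edges, so their sizes record the history of the growth. It is natural to ask how much of that history survives.

Somoza, Marini Bettolo Marconi and Tarazona \cite{SMT} posed this question within the Lifshitz-Slyozov-Wagner (LSW) theory of diffusive ripening \cite{LS,Wagner}. From numerical solutions for two initial states they concluded that the vesicle sizes depend on the initial conditions in every asymptotic regime. Discs that grow by coalescence before closing have been studied in a different model \cite{LEC}.

Even without closure, the loss of memory in LSW theory is delicate. There is a family of self-similar solutions, and the largest particles decide which one, if any, is approached \cite{GMS,NP,CP}. For distributions that vanish as a power at a maximal size, convergence to the corresponding non-smooth profile was proved by Niethammer and Vel\'azquez for small powers or nearby data \cite{NV1}, and globally by Conlon and Dabkowski \cite{CD}. Less is known about the smooth profile of Lifshitz and Slyozov. For compactly supported data there is a local convergence theorem \cite{NV2} and a global theorem for a time average of the mean field \cite{CN}. For extended data, such as a Gaussian, there are bounds on the coarsening rate \cite{Conlon} and an analysis of the characteristics \cite{Vel}, but the selection of the profile was still described as unproved in 2026 \cite{NPV}. These works concern droplets. We know of no corresponding result for the model with closure.

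In this paper we prove the following:\\
{\it (i)} Membranes whose initial distribution has a Gumbel-type tail converge to the smooth profile (Result 1). So do droplets (Result 4).\\
{\it (ii)} At a fixed closure radius, a single inequality restricts the final distribution of vesicles (Result 2).\\
{\it (iii)} For fixed seeds with a Gumbel-type tail, the scaled final distribution tends to a universal function as the closure radius grows (Result 3).\\
The last statement is our main result. It supplies the universal limit that Ref.~\cite{SMT} concluded was absent.

Several tools are borrowed. Labelling particles by rank, and the separation argument of Step 1, come from Ref.~\cite{NP}. The energy argument of that step is standard \cite{CGV}. Preservation of concavity was exploited in Ref.~\cite{Conlon}, the Schwarzian derivative in Ref.~\cite{Vel}, and the inverse distance to the largest size in Ref.~\cite{CN}. A maximum principle over the history of the solution, obtained by optimal control, underlies Ref.~\cite{CD}. The new ingredient is the classification of the scaling limits in Steps 5 and 6.

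\section{The model}

We use the reduced units of Ref.~\cite{SMT}. The size $x$ of an aggregate is the radius of a disc of the same area, in units of $L=\lambda\chi/\Gamma Q$. Here $\lambda$ is the line tension, $\chi$ the bulk compressibility, $\Gamma$ the number of molecules per unit area and $Q$ the total excess of amphiphile. If $\delta(t)$ is the supersaturation and $\varphi(x,t)$ the size distribution, then
\begin{equation}
\dot x=\delta-\frac1x\ \ \mbox{(membranes)},\qquad
\dot x=\beta\delta\ \ \mbox{(vesicles)},\qquad
\delta+\int_0^\infty x^2\varphi\,dx=1 .
\label{model}
\end{equation}
A membrane disappears at $x=0$ and becomes a vesicle at $x_T=R_T/L$, where $R_T=4\kappa_s/\lambda$ and $\kappa_s$ is the bending modulus. Diffusion gives $\beta=\pi/4$. We allow any $0<\beta\le1$, which also covers growth slowed by the permeation of water.

Let $N_m$ and $n$ be the numbers of membranes and vesicles, $N=N_m+n$, and let $M_m$ and $M_v$ be their first moments. Differentiating the conservation law gives
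\begin{equation}
\dot\delta=2(N_m-\delta M),\qquad M=M_m+\beta M_v .
\label{delta}
\end{equation}
In particular $\delta$ stays positive. The Cauchy-Schwarz inequality gives $M\le\sqrt N$.

Write $F(x)=\int_x^\infty\varphi(x',0)\,dx'$, and let $x_{\max}\le\infty$ be the end of its support. We make three assumptions on the seeds:\\
{\it (i)} The density $\varphi(\cdot,0)$ is bounded and integrable, and $0<\delta(0)<1$. Seeds larger than $x_T$ count as vesicles.\\
{\it (ii)} Some seeds are supercritical, that is, $\delta(0)x_{\max}>1$.\\
{\it (iii)} There is a function $b>0$ such that, for every real $s$,
\begin{equation}
F\bigl(x+s\,b(x)\bigr)/F(x)\to e^{-s}\qquad\mbox{as }x\uparrow x_{\max}.
\label{gumbel}
\end{equation}
Condition (\ref{gumbel}) defines the Gumbel class of extreme value theory \cite{dHF}. It holds for Gaussian, exponential, gamma and log-normal tails, and for $F\sim\exp[-1/(x_{\max}-x)]$.

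To each seed we attach an {\it open copy}, whose size $R$ obeys $\dot R=\delta-1/R$ with the true $\delta(t)$ but which never closes. Let $G(x,t)$ be the number of open copies larger than $x$. Since the copies keep their order,
\begin{eqnarray}
&&n(t)=\max_{t'\le t}G(x_T,t'),\qquad N_m=[G(0,t)-n]_+,\qquad
M_m=\int_0^{x_T}[G-n]_+\,dx,\nonumber\\
&&M_v(t)=M_v(0)+x_T[n(t)-n(0)]+\beta\int_0^t\delta\,n\,dt' .
\label{moments}
\end{eqnarray}
Take two fields $\delta_1,\delta_2$ and two characteristics that meet at time $t$. Their difference obeys $\dot Y=\delta_1-\delta_2+Y/(R_1R_2)$. Integrating from time $0$ to the first zero of $Y$ bounds $|Y(0)|$, and gives
\begin{equation}
|G_1(x,t)-G_2(x,t)|\le\sup\varphi(\cdot,0)\,
\max_{t'\le t}\Bigl|\int_0^{t'}(\delta_1-\delta_2)\,dt''\Bigr| .
\label{lip}
\end{equation}
For finite $x_T$, Picard iteration of (\ref{delta}) and (\ref{moments}) therefore yields a unique global solution. For $x_T=\infty$ our statements apply to any solution.

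Below, $c$ and $C$ are positive constants that may depend on the seeds and on $\beta$, but not on $t$ or $x_T$. We write $f\asymp h$ for $ch\le f\le Ch$, and $\langle\cdot\rangle$ for the average over surviving particles.

\subsection{Membranes.}

Let $x_T=\infty$. When the dissolved material is neglected in the conservation law, $\delta=1/\langle R\rangle$ and there is the self-similar solution \cite{SMT,Hillert}
\begin{equation}
\delta_H=\sqrt{2/t},\qquad G_H(x,t)=\frac{2}{It}\,H\Bigl(\frac{x}{\sqrt{2t}}\Bigr),\qquad
H(y)=\frac{e^{-2y/(1-y)}}{(1-y)^2},
\label{hillert}
\end{equation}
with $H=0$ for $y\ge1$ and $I=8\int_0^1yH\,dy$. We show that it attracts the solutions of (\ref{model}). Steps 1 to 4 produce a scaling limit, and Steps 5 and 6 identify it.

{\it Step 1: depletion.} The membranes never all dissolve. This is clear if $x_{\max}=\infty$. Otherwise let $R_{\max}(t)$ be the largest size. If $\delta R_{\max}$ came down to $1$, we would have $\dot R_{\max}=0$ and $\dot\delta>0$ at that instant, which is impossible. Thus $R_{\max}$ increases from its initial value $x_{\max}>1$.

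Next, $N\to0$. If not, two sizes $R<R'$ survive forever, with a positive number of membranes above them. Conservation bounds both, yet $\partial_t\ln(R'-R)=1/(RR')\ge c$, a contradiction.

Finally, $\delta\to0$. The energy $\delta^2/2+2M$ has time derivative $-2\int x\dot x^2\varphi\,dx\le0$, and $M\le\sqrt N\to0$. Hence $\delta$ has a limit $\delta_\infty$. Suppose it is positive. Sizes that exceed $1/\delta_\infty$ by a fixed margin at a late time would grow linearly, which conservation forbids. So $\limsup R_{\max}\le1/\delta_\infty$. The mass of the membranes then tends to zero, which gives $\delta_\infty=1$ and contradicts $R_{\max}\ge x_{\max}>1$.

{\it Step 2: shape of the distribution.} Let $U(\xi)$ be the smallest size with $F(U)=e^{-\xi}$. Inverting (\ref{gumbel}) gives $[U(\xi+s)-U(\xi)]/b\to s$, locally uniformly in $s$, where $b=b(U(\xi))$. Since $U\ge0$ and $s$ may be arbitrarily negative, also $b/U\to0$. Let $R_0$ be the convolution of $U$ with a smooth, even, compactly supported probability density. Then $R_0=U+o(b)$, $R_0'\sim b$, and $R_0''$ and $R_0'''$ are $o(b)$. Therefore, as $\xi\to\infty$,
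\begin{equation}
F(R_0(\xi))\sim e^{-\xi},\qquad R_0'/R_0\to0,\qquad R_0''/R_0'\to0,\qquad R_0'''/R_0'\to0 .
\label{labels}
\end{equation}

Let $R(\xi,t)$ be the characteristic that starts at $R_0(\xi)$, and let $\xi_0(t)$ be the label that dissolves at time $t$. By Step 1, $\xi_0\to\infty$. We put
$$\theta=\xi-\xi_0(t),\qquad \ell=e^{\xi_0/2},$$
and write $f[\theta]$ for the value of $f$ at the label $\xi_0+\theta$. Define
$$g=R_\xi,\qquad a=R^2,\qquad q=-\partial_\xi\ln g,\qquad
p=-\partial_\xi\ln a_\xi=q-g/R,\qquad \Sigma=-q_\xi-q^2/2 .$$
The last quantity is the Schwarzian derivative of $R$. Differentiating $\dot R=\delta-1/R$ with respect to $\xi$ gives
\begin{equation}
\partial_t\ln g=R^{-2},\qquad \partial_tp=\delta\,\partial_tg\ge0,\qquad
\partial_t\Sigma=6g^2/R^4\ge0 .
\label{evol}
\end{equation}
By (\ref{labels}) and (\ref{evol}), all surviving labels satisfy $p\ge-\eta$ and $\Sigma\ge-2\eta^2$, where $\eta\to0$ as $\xi_0\to\infty$. The second bound reads $q_\xi\le2\eta^2-q^2/2$. Comparison with the solution $2\eta\coth\eta\theta$ of this Riccati equation gives
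\begin{equation}
-\eta\le p\le q\le 2/\theta+2\eta\qquad(\theta>0).
\label{shape}
\end{equation}
These inequalities hold for any positive field $\delta(t)$.

{\it Step 3: scales.} Choose $t_0$ so that $\delta(t_0)<1/2$ and $\ell(t_0)$ is large. In particular $\eta\le1/4$, and $e^\xi F(R_0)$ lies between $1/2$ and $2$ for the surviving labels. While $\delta\le1/2$, we have
\begin{equation}
1/8\le\mbox{(second moment of the open copies)}\le\beta^{-2}.
\label{mass}
\end{equation}
We state the bound in this weak form so that it can be reused in Sec.~II\,C. By (\ref{shape}), $a_\xi e^{-\eta\theta}$ is non-increasing, and $a[0]=0$. Hence $a[\theta]\ge\theta e^{-\eta}a[1]$ for $\theta\le1$, and $a[\theta]\le\theta e^{\eta\theta}a[1]$ for $\theta\ge1$. Inserting these bounds in (\ref{mass}), we find
\begin{equation}
R[1]\asymp\ell,\qquad R\le C\ell e^{\theta/4},\qquad N\asymp\ell^{-2},\qquad M\asymp\ell^{-1},
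\label{scales}
\end{equation}
with constants that do not depend on $t_0$. Thus $\dot\delta\le C\ell^{-2}-c\delta/\ell$, and $\delta$ remains below $1/2$.

Since $\dot a\ge-2$, the label $\xi_0+\theta$ with $\theta\le1$ lives for a further time of at least $c\theta\ell^2$. So $\ell^2$ is Lipschitz, with $d\ell^2/dt\le C$. The product $\omega=\delta\ell$ then obeys $\dot\omega\le(C-c\omega)/\ell+C\omega/\ell^2$. It is bounded because $\ell$ is large, so $\delta\le C/\ell$.

We must also exclude distributions concentrated near a single size. Suppose that $\xi_0(t)\ge\xi_0(t_0)+1$, and choose $t'$ with $\xi_0(t')=\xi_0(t)-1$. The labels alive at $t$ had $p\le3$ at $t'$. By (\ref{evol}) they have $p\le3+Cg/\ell$ at $t$. Integration in $\xi$ gives
$$\ln\bigl(a_\xi[\theta]/a_\xi[1]\bigr)\le3+CR[1]/\ell\le C\qquad(0<\theta\le1).$$
The left side is also at least $-\eta$. Hence $a_\xi\asymp\ell^2$ on this interval, and $g[1]\asymp\ell$.

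While $\xi_0$ increases by one unit, follow the label for which $\theta$ falls from $2$ to $1$. It has $R\asymp\ell$, and $g\asymp\ell$ because $|q|\le3$ for $\theta\ge1$. Since $\partial_t\ln g=R^{-2}$, this takes a time of at most $C\ell^2$. Summing over the units and collecting the bounds, we have for large $t$
\begin{equation}
e^{\xi_0}\asymp t,\qquad R[1]\asymp g[1]\asymp\sqrt t,\qquad \delta\le C/\sqrt t .
\label{apriori}
\end{equation}

{\it Step 4: scaling limit.} Let $\Lambda\to\infty$. Divide sizes by $\Lambda$ and times by $\Lambda^2$, multiply $\delta$ by $\Lambda$ and numbers by $\Lambda^2$, and subtract $2\ln\Lambda$ from the labels. The growth laws and the bounds (\ref{scales}) and (\ref{apriori}) are unchanged, $\eta\to0$, and
\begin{equation}
\Lambda^{-1}\dot\delta=2(N_m-\delta M),\qquad \Lambda^{-1}\delta+\int x^2\varphi\,dx=1 .
\label{fast}
\end{equation}
The functions $\xi_0$, $R$ and $g$ are locally bounded and locally Lipschitz in the region $t>0$, $\theta>0$, uniformly in $\Lambda$. A subsequence therefore converges locally uniformly for $0<t\le T$, where $T$ is fixed. In the limit the labels have density $e^{-\xi}$, and $R[0]=0$ because $a\le Ct\theta$ for $\theta\le1$. Moreover, almost everywhere,
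\begin{equation}
0\le q\le2/\theta .
\label{limshape}
\end{equation}

The bounds of Step 3 give $R(\xi,t)\le R(\xi,t')+C\sqrt t$ and $R(\xi,t')\le Ce^{\xi/4}t'^{1/4}$. Letting $t'\to0$ shows that the limit has a finite maximal size,
\begin{equation}
m(t)=\lim_{\xi\to\infty}R(\xi,t)\asymp\sqrt t ,
\label{tip}
\end{equation}
even if the seeds had none.

By (\ref{scales}) and dominated convergence, the moments of order $0$, $1$ and $2$ converge locally uniformly in time. Equation (\ref{fast}) then shows that $\delta\to1/\langle R\rangle$ locally uniformly, and that the limit has unit mass. It obeys $\dot R=\delta-1/R$, $\partial_t\ln g=R^{-2}$ and $\dot m=\delta-1/m$. In the next two steps we work with this limit.

{\it Step 5: the amplitude of the tip.} Put $w=1-R/m$ and $k=g/(m-R)=-\partial_\xi\ln w$. By (\ref{limshape}), $g\ge g[1]\theta^{-2}$ for $\theta\ge1$. Integration gives $m-R[1]\ge g[1]$, so that $k[1]\le1$ and $m-R[1]\asymp\sqrt t$. From $\partial_t\ln(m-R)=1/(mR)$ we get
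\begin{equation}
\partial_tk=\frac{kw}{R^2}=\frac{g}{mR^2}\ge\frac{c}{t\theta^2}\qquad(\theta\ge1).
\label{k}
\end{equation}
At a fixed label, $\theta(t')\le\theta(t)+\ln(t/t')+C$ for $t'<t$. Integrating (\ref{k}) over the whole past therefore gives $k\ge c/\theta$. Consequently $w\le\theta^{-c}$ for $\theta\ge1$.

Now follow the label $\xi_0(t)+1$ into the past. The first equality in (\ref{k}) shows that $\int_{t'}^twR^{-2}dt''\le\ln[C\theta(t')]$. Splitting the past into the periods $2^j\le\theta\le2^{j+1}$, we obtain for this label
\begin{equation}
K(\xi,t)\equiv\int_0^t\frac{w^2}{R^2}\,dt'\le\sum_{j\ge0}2^{-cj}\ln(C2^{j+1})\le C .
\label{K}
\end{equation}

For two surviving labels $\xi<\xi^*$, with stars denoting values at $\xi^*$,
\begin{equation}
\partial_t\ln\frac{g\,g^*(\xi^*-\xi)^2}{(R^*-R)^2}=\Bigl(\frac1R-\frac1{R^*}\Bigr)^2 .
\label{cross}
\end{equation}
As $t\to0$ the fraction on the left tends to $1$, because $q\to0$ uniformly on $[\xi,\xi^*]$. We integrate (\ref{cross}) from $t=0$ and let $\xi^*\to\infty$. By monotone convergence the limit $J(t)=\lim\xi^{*2}g^*$ exists, and
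\begin{equation}
\frac{Jg}{(m-R)^2}=e^{K(\xi,t)}
\label{J}
\end{equation}
for every surviving label. Evaluating this at $\theta=1$ and using (\ref{K}) gives $J\asymp\sqrt t$. Also $\dot J=J/m^2$. Hence the amplitude $A=J/m$ satisfies $0<A_-\le A\le A_+<\infty$, where $A_\pm$ are its supremum and infimum on $(0,T]$. With $y=R/m$, it obeys
\begin{equation}
\frac{d\ln A}{d\ln t}=\frac{t}{m^2}\Bigl(2-\frac1{\langle y\rangle}\Bigr),\qquad \frac t{m^2}\asymp1 .
\label{A}
\end{equation}

{\it Step 6: the amplitude is constant.} Let $Z=J/(m-R)=A/w$, so that $y=1-A/Z$. Along a characteristic $\dot Z=-J/(m^2R)<0$, and $Z\to\infty$ as $t\to0$. We may therefore use $Z$ as the integration variable in $K$. Equation (\ref{J}) becomes
\begin{equation}
\ln\frac{\partial Z}{\partial\xi}=\int_Z^\infty\frac{A(t')}{Z'\,[Z'-A(t')]}\,dZ' ,
\label{key}
\end{equation}
where $t'$ is the time at which the characteristic passed through $Z'$. The integrand increases with $A(t')$. Replacing $A(t')$ by its extreme values gives
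\begin{equation}
[1-A_+/Z]_+\le\partial\xi/\partial Z\le1-A_-/Z .
\label{sandwich}
\end{equation}
Now $\langle y\rangle=\int_0^1e^{-\theta}dy$, and $Z=A$ at $\theta=0$. It follows that $\Phi(A,A_-)\le\langle y\rangle\le\Phi(A,A_+)$, with the continuous function
$$\Phi(A,B)=\int_A^\infty\exp\Bigl(-\int_A^Z[1-B/Z']_+\,dZ'\Bigr)\frac{A\,dZ}{Z^2} .$$
On the diagonal,
$$\Phi(A,A)=\int_1^\infty e^{-A(z-1-\ln z)}\,\frac{dz}{z^2}.$$
This decreases strictly with $A$, and equals $\int_1^\infty e^{-2(z-1)}dz=1/2$ at $A=2$.

Suppose $A_+>2$. Then there is an $\epsilon>0$ such that $\langle y\rangle\le1/2-\epsilon$ whenever $A\ge A_+-\epsilon$. By (\ref{A}), $d\ln A/d\ln t\le-c$ at all such times. Followed backwards from one of them, $A$ stays in this range and grows without bound as $\ln t\to-\infty$. This is impossible, so $A_+\le2$. In the same way, $A_-<2$ would give $d\ln A/d\ln t\ge c$ whenever $A$ is close to $A_-$, and $A$ would tend to zero in the past. Therefore $A\equiv2$.

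Equation (\ref{A}) now gives $\langle y\rangle=1/2$, so $\delta=2/m$ and $m^2=2t$. Equation (\ref{sandwich}) gives $\theta=2(z-1-\ln z)$ with $z=1/(1-y)$, that is, $e^{-\theta}=H(y)$. The unit mass fixes the prefactor. Every subsequential limit is thus the solution (\ref{hillert}). Evaluating the rescaled solutions at time $1$, we have proved:

\medskip\noindent
{\bf Result 1.} {\it Let $x_T=\infty$. Under assumptions (i)--(iii), as $t\to\infty$,}
$$\sqrt t\,\delta(t)\to\sqrt2,\qquad t\,\sup_{x\ge0}|G(x,t)-G_H(x,t)|\to0 .$$

\subsection{Vesicles.}

Let $x_T$ be finite. In this subsection only assumption (i) is needed. Suppose that $n(t_1)>0$ at some time $t_1$. These vesicles all grow at the rate $\beta\delta$, so conservation gives $\beta\int_{t_1}^\infty\delta\,dt\le n(t_1)^{-1/2}$. A membrane has $\dot x\le\delta-1/x_T$. No membrane is therefore left after the time
\begin{equation}
t_1+x_T^2+\frac{x_T}{\beta\sqrt{n(t_1)}} .
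\label{extinct}
\end{equation}
From then on $\dot\delta=-2\beta M_v\delta$. The distribution is translated rigidly \cite{SMT} and converges to a final distribution $\nu$ with $\int x^2d\nu=1$.

Which $\nu$ can arise if all the seeds are membranes? Let $x_-$ and $x_+$ be the ends of its support. Closure requires $\delta\ge1/x_T$. At the moment when the last membranes close, the vesicles are distributed as $\nu$ translated so as to begin at $x_T$. Conservation at that moment gives
\begin{equation}
\int(x-x_-+x_T)^2\,d\nu(x)\le1-\frac1{x_T}.
\label{gap}
\end{equation}

Conversely, let $\nu$ have bounded density, unit second moment and compact support in $(x_T,\infty)$, and let (\ref{gap}) be strict. We start from the translated distribution and run the model backwards in the variable $s$, with $ds=-\delta\,dt$. The aggregate of final size $x$ has size $X=x-x_-+x_T-\beta s$ until $s=(x-x_-)/\beta$. Afterwards it is a membrane, and
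$$\partial_sX=-1+\frac1{\delta X},\qquad \delta=1-\int X^2d\nu .$$
The switching times are prescribed, so this is a locally Lipschitz system.

As long as $\delta X>1$ for every membrane, all sizes decrease with $s$ and $\delta$ increases. Each membrane then starts with $\delta X\ge x_T\,\delta|_{s=0}>1$, and it has $X>1$. Hence $\partial_s(\delta X-1)\ge-(\delta X-1)$. So $\delta X-1$ stays bounded away from zero on bounded intervals of $s$, and the solution continues beyond $s=(x_+-x_-)/\beta$, when only membranes remain.

These membranes have a bounded density. Indeed $\partial_xX=[1-1/(\delta x_T)]/\beta$ just after the switch, and later $\partial_s\ln\partial_xX=-1/(\delta X^2)\ge-1$. Taken as seeds, they evolve into $\nu$.

\medskip\noindent
{\bf Result 2.} {\it Every final distribution of vesicles grown from membranes satisfies (\ref{gap}). Every distribution with bounded density, unit second moment and compact support in $(x_T,\infty)$ that satisfies (\ref{gap}) strictly is the final state of some population of membranes.}

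\subsection{Membranes and Vesicles.}

We now fix the seeds and let $x_T\to\infty$, which amounts to increasing $\kappa_s$ alone. The limit we find will be unique, so we may pass to subsequences freely.

{\it Before closure.} By (\ref{delta}), the functions $\delta(t)$ are Lipschitz uniformly in $x_T$. A subsequence converges on bounded time intervals. Each aggregate has a size of at most $x(0)+t$, so by dominated convergence the limit solves the problem with $x_T=\infty$. Step 1 and (\ref{lip}) then allow us to choose the same $t_0$ in Step 3 for all large $x_T$. The values $\delta(t_0)$ and $\ell(t_0)$ converge to positive limits, and the time needed for the next unit increase of $\xi_0$ is bounded.

Let $t_*>t_0$ be the first time at which $\delta=2/x_T$. Before $t_*$, an open copy that has reached $x_T$ moves at a speed between $\delta/2$ and $\delta$, while the true vesicle moves at the speed $\beta\delta$. The true size $X$ therefore satisfies
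\begin{equation}
\beta R\le X\le2R .
\label{compare}
\end{equation}
This gives (\ref{mass}) while $\delta\le1/2$, and shows that $M$ is comparable to the first moment of the open copies. Since $N_m\le N$, Steps 2 and 3 apply to the open copies up to $t_*$, uniformly in $x_T$.

We claim that $t_*\ge cx_T^2$. Conservation gives $n\le x_T^{-2}$. Hence $N_m\ge c\ell^{-2}$ as long as $\ell\le\epsilon x_T$, for a small fixed $\epsilon$. During that period $\dot\omega\ge(c-C\omega)/\ell$, so $\delta\ge c_1/\ell$, with a constant $c_1>0$ that remains valid if $\epsilon$ is decreased. If $\epsilon<c_1/2$, the time $t_*$ cannot occur while $\ell\le\epsilon x_T$. As $\ell^2\le Ct$, the claim follows.

We can now rescale as in Step 4 with $\Lambda=x_T$, so that closure takes place at $x=1$. The derivation of (\ref{tip}) is unchanged. Choose $T<1/2$ so small that $Tx_T^2<t_*$ and $m<1/2$ on $(0,T]$. Before $t_*$, an open copy that has reached $1$ stays above it. Each fixed rescaled label is therefore still a membrane at time $T$ when $x_T$ is large. By (\ref{scales}) and (\ref{compare}), the vesicle moments of order $0$, $1$ and $2$ tend to zero up to that time. The rest of Step 4, and Steps 5 and 6, now apply. The rescaled solution converges to (\ref{hillert}) on $(0,T]$.

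{\it During closure.} For $t\ge T$ put $s=\int_T^t\delta\,dt'$. Every aggregate has $X(t)\le X(T)+s$. If $V=o(1)$ is the second moment of the vesicles at time $T$, the Cauchy-Schwarz inequality gives
$$1-\delta/\Lambda\le(1+s)(M_m+M_v)+\sqrt V .$$
Thus $M\ge c/(1+s)$ as long as $\delta\le\Lambda/2$. Since $N_m\le C$, Eq.~(\ref{fast}) gives $\delta\le C(1+s)$, and hence $\delta\le Ce^{Ct}$. On each bounded interval the proviso $\delta\le\Lambda/2$ is then met for large $\Lambda$, with $\delta$ bounded above and $M$ bounded below.

Take a subsequence along which $\int_T^t\delta\,dt'$ converges locally uniformly. The backward characteristics converge, by the argument leading to (\ref{lip}), and $G(\cdot,T)$ converges uniformly to the Lipschitz function $G_H(\cdot,T)$. So $G$ and all the quantities in (\ref{moments}) converge locally uniformly in time. By (\ref{fast}), the limit obeys
\begin{equation}
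\delta=\frac{N_m}{M_m+\beta M_v},
\label{limit}
\end{equation}
and in particular its $\delta$ is continuous.

Two solutions of (\ref{moments}) and (\ref{limit}) with the same Lipschitz data at $T$ satisfy $|\delta_1-\delta_2|\le C\int_T^t|\delta_1-\delta_2|\,dt'$, by (\ref{lip}). They coincide by Gronwall's lemma. The function (\ref{hillert}) is a solution until its tip reaches $1$, at $t=1/2$. The limit is therefore the unique solution of (\ref{moments}) and (\ref{limit}) with
\begin{equation}
x_T=1,\qquad G(x,1/2)=\frac4I\,H(x),\qquad n(1/2)=M_v(1/2)=0 .
\label{start}
\end{equation}
The seeds do not appear in this problem.

{\it The final state.} In the limit problem $\delta(1/2)=2$, so membranes cross $x=1$ at once and $n(1)>0$. By (\ref{extinct}), there is a rescaled time $T'$ after which no membranes remain, both in the limit problem and for all large $x_T$. In the limit problem $\delta=0$ after $T'$. For finite $x_T$ the material still dissolved at $T'$ is $\delta/\Lambda\to0$, so the later translation of the vesicles tends to zero.

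In the limit, a vesicle formed at time $t$ ends with the size $Y(t)$, and the number of vesicles that end above a size $y$ is ${\cal V}(y)$, where
\begin{equation}
Y(t)=1+\beta\int_t^\infty\delta\,dt',\qquad {\cal V}\bigl(Y(t)\bigr)=n(t)\qquad(t\ge1/2).
\label{V}
\end{equation}
We set ${\cal V}=0$ above $y_+=Y(1/2)$ and ${\cal V}=n(\infty)$ below $1$. The function $n$ is continuous and increases only where $\delta\ge1$. Hence ${\cal V}$ is well defined and continuous, and it is constant up to some $y_->1$. The uniform convergence of $n$ and of $\int\delta\,dt$ on $[T,T']$ gives weak convergence of the rescaled final distributions. Since ${\cal V}$ is continuous, their tails converge uniformly.

The upper edge can be found explicitly. A membrane of size $1-\epsilon$ at $t=1/2$ moves at a speed $1+o(1)$ as $\epsilon\to0$. It closes after a time $\epsilon[1+o(1)]$ and ends at $y_+-2\beta\epsilon[1+o(1)]$. The number of aggregates above it is $(4/I)H(1-\epsilon)$, and $\ln H(1-\epsilon)\sim-2/\epsilon$. We collect these conclusions.

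\medskip\noindent
{\bf Result 3.} {\it For any seeds satisfying (i)--(iii), the final distribution $\nu$ obeys
\begin{equation}
\lim_{x_T\to\infty}\ \sup_{y\ge0}\ \Bigl|\,x_T^2\,\nu\bigl((yx_T,\infty)\bigr)-{\cal V}(y)\Bigr|=0 .
\label{main}
\end{equation}
The function ${\cal V}$ is determined by (\ref{moments}) and (\ref{limit})--(\ref{V}), and depends only on $\beta$. The limiting sizes lie in a bounded interval $[y_-,y_+]$ with $y_->1$, and
$$\ln{\cal V}(y)\sim-\frac{4\beta}{y_+-y}\qquad\mbox{as }y\uparrow y_+ .$$}

For diffusion-limited growth $4\beta=\pi$, and no parameter remains. In physical units, the number density of vesicles with radius larger than $S$ approaches
$$\frac{Q}{4\pi\Gamma S_T^2}\,{\cal V}(S/S_T),\qquad S_T=2\kappa_s/\lambda .$$

\subsection{Droplets.}

The proof of Result 1 also applies to the classical LSW model,
$$\dot v=\delta v^{1/3}-1,\qquad \delta=1/\langle v^{1/3}\rangle,\qquad\int v\varphi\,dv=1,$$
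which has global solutions \cite{Laurencot}. Let the initial density of volumes be bounded and integrable and satisfy (\ref{gumbel}). The volume $v$ takes the place of both $R$ and $a$, with $g=v_\xi$ and $p=q$. We list the changes.

{\it Steps 1 and 2.} Conservation gives $N>0$, and Jensen's inequality gives $\delta\ge N^{1/3}$. If $N$ did not tend to zero, two bounded volumes would again separate exponentially. If $W(v)=\delta v^{1/3}-1$, then $\partial_t\ln g=W'$, $\partial_tq=-W''g\ge0$ and $\partial_t\Sigma=W'''g^2\ge0$. So (\ref{shape}) holds.

{\it Step 3.} The same concavity bounds give $v[1]\asymp\ell^2$ and $v\le C\ell^2e^{\theta/2}$, and hence $\delta\asymp\ell^{-2/3}$. From $\dot v\ge-1$ we get $d\ell^2/dt\le C$. To bound $g[1]$ from below, let $v_1,g_1$ belong to the label $\xi_0(t)+1$, and $v,g$ to a smaller label alive at $t$. Then $\ln(g/g_1)\le3$ at $t'$, and on $[t',t]$
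$$\partial_t\ln(g/g_1)=\frac\delta3\bigl(v^{-2/3}-v_1^{-2/3}\bigr).$$
Choose $c$ so that $\dot v\le-1/2$ when $v\le c\ell^2$. Those times contribute at most $C\ell^{-2/3}\int_0^{c\ell^2}v^{-2/3}dv\le C$. At the other times the right side is at most $C\ell^{-4}(v_1-v)\le C\ell^{-2}\partial_t(v_1-v)$, whose integral is also bounded. Hence $g\asymp\ell^2$ for $0<\theta\le1$. Since $\partial_t\ln g\asymp\ell^{-2}$ for $1\le\theta\le2$, we again have $\ell^2\asymp t$.

{\it Step 4.} Volumes are now divided by $\Lambda^2$, and $\delta$ is multiplied by $\Lambda^{2/3}$. It converges because it is a ratio of moments. The bounds $\partial_tv^{2/3}\le Ct^{-1/3}$ and $v\le Ce^{\xi/2}t^{1/2}$ give $m\asymp t$.

{\it Step 5.} Put $\gamma=\delta m^{-2/3}\asymp1/t$, and define $\psi$ by $1-(1-w)^{1/3}=w/3+w^2\psi(w)$. All Taylor coefficients of $\psi$ are positive, and $\psi(0)=1/9$. Equation (\ref{k}) becomes
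$$\partial_tk=\gamma kw(\psi+w\psi')\asymp kw/t\ge c/(t\theta^2)\qquad(\theta\ge1).$$
As before, $w\le\theta^{-c}$, and $\int_0^tw^2dt'/t'\le C$ for the label $\xi_0(t)+1$. The right side of (\ref{cross}) becomes $\gamma w^2\psi'(w)$, evaluated with $v^*$ in place of $m$. For $\theta\ge1$ it is dominated by $Cw^2/t$. So (\ref{J}) holds with $K=\int_0^t\gamma w^2\psi'\,dt'$. We find $A=J/m\asymp1$ and $\dot J=\gamma J/3$, and therefore
$$\frac{d\ln A}{d\ln t}=\frac tm\Bigl(1-\frac{2}{3\langle y^{1/3}\rangle}\Bigr),\qquad y=v/m .$$

{\it Step 6.} Now $\dot Z=-\gamma A\psi(w)$, and (\ref{key}) becomes
$$\ln\frac{\partial Z}{\partial\xi}=\int_Z^\infty\frac{w\psi'(w)}{\psi(w)}\,\frac{dZ'}{Z'},\qquad w=A(t')/Z' .$$
The integrand increases with $w$, because $\ln\psi$ is a convex function of $\ln w$. Thus (\ref{sandwich}) holds with $[1-B/Z]_+$ replaced by $\psi(0)/\psi(B/Z)$ for $Z>B$ and by $0$ otherwise, where $B=A_\pm$. This bounds $\langle y^{1/3}\rangle=\int_0^1e^{-\theta}d(y^{1/3})$ by continuous functions $\Phi(A,A_\pm)$.

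On the diagonal, $d\theta/dy=(A/3)/(2+y-3y^{1/3})$, so $\Phi(A,A)$ decreases strictly. For $A=3$ this formula gives $\langle2+y-3y^{1/3}\rangle=\int_0^1e^{-\theta}dy=\langle y\rangle$, that is, $\Phi(3,3)=2/3$. The backward argument yields $A\equiv3$. Then $\delta m^{1/3}=3/2$ and $m=t/2$.

\medskip\noindent
{\bf Result 4.} {\it For such droplets the critical volume satisfies $\delta^{-3}\sim4t/27$. The fraction of droplets with volume larger than $yt/2$ converges, uniformly in $y\ge0$, to the Lifshitz-Slyozov profile, which equals $\exp[-\int_0^ydu/(2+u-3u^{1/3})]$ for $y<1$ and vanishes for $y\ge1$.}

\section{Conclusions.}

Closure stops the ripening after a finite time, and the vesicles retain whatever memory of the seeds is left at that stage. At a fixed closure radius this memory can be complete: by Result 2, a suitable choice of seeds produces essentially any final distribution allowed by (\ref{gap}). This is the precise form of the sensitivity found in Ref.~\cite{SMT}. If the seeds are fixed and the closure radius is large, the membranes become self-similar before a significant number of them close. The final sizes, in units of $2\kappa_s/\lambda$, are then independent of the seeds, of the initial supersaturation and of the amount of amphiphile.

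The two statements are compatible because the convergence in Result 3 is not uniform over the seeds. It requires many seeds for each vesicle, $N(0)x_T^2\gg1$. The sizes and mass fractions quoted in Ref.~\cite{SMT} correspond to $N(0)x_T^2\approx21$ and $1.2$, so our result does not conflict with those calculations.

Several questions remain. The compactness argument gives no rate of convergence, and so it does not say how large $x_T$ must be in an experiment. We have characterized ${\cal V}$ through a problem with no free initial data, but we have not evaluated $y_\pm$ or the yield $n(\infty)$. Some condition on the tail is to be expected, since for droplets a power law at the end of the support prevents convergence to the smooth profile \cite{NP}. We do not claim that (\ref{gumbel}) is the weakest one. Finally, the model neglects fluctuations and coalescence, which may change the distribution on longer time scales.

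\end{document}
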